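\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Integrality of $L^2$-Betti numbers by counting boxes}
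\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schick proved the strong Atiyah conjecture with rational coefficients for a
class $\cD$ of torsion-free groups which is closed under subgroups, direct and
inverse limits, and suitable extensions with elementary amenable quotient. We
give a short, self-contained proof of this theorem.

The known treatment of extensions rests on Linnell's division rings and Moody's
induction theorem. We replace it by a counting argument, which writes the
dimension of a kernel as a finite alternating sum of dimensions over the
stabilizers of boxes in $\Z^N$. The only finiteness theorem needed is Dickson's
lemma.
\end{abstract}

\section{Introduction}

Atiyah's question \cite{Atiyah} about the values of $L^2$-Betti numbers is a
question about matrices over group rings. A finite matrix $T$ over $\C G$ defines
an operator $l^2(G)^n\to l^2(G)^{n'}$, whose kernel has a von Neumann dimension
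$\dim_G\ker T\in[0,n]$. One wants to know which numbers arise.

\begin{definition}
Let $K\subset\C$ be a subring and $L$ a positive integer. A group $G$ satisfies
the \emph{Atiyah conjecture of order $\frac1L\Z$ over $K$} if
$\dim_G\ker T\in\frac1L\Z$ for all finite matrices $T$ over $KG$. For
torsion-free $G$, the case $L=1$ is called the \emph{strong Atiyah conjecture}.
\end{definition}

Linnell \cite{Linnell} proved the strong conjecture for torsion-free elementary
amenable groups, among others. Recall that the elementary amenable groups form the
smallest class which contains $\Z$ and the finite groups and is closed under
extensions and directed unions. Schick \cite{Schick} combined Linnell's method
with approximation theorems and reached the following class.

\begin{definition}\label{def:D}
The class $\cD$ is the smallest non-empty class of groups with three closure
properties.
\begin{enumerate}
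\item A torsion-free group $G$ lies in $\cD$ if it has an epimorphism
  $p\colon G\to A$ with $A$ elementary amenable and $p^{-1}(E)\in\cD$ for all
  finite $E\le A$.
\item Subgroups of groups in $\cD$ lie in $\cD$.
\item Direct and inverse limits of directed systems of groups in $\cD$ lie in
  $\cD$.
\end{enumerate}
\end{definition}

These groups are torsion-free. Among them are the free groups, the pure braid
groups and all residually torsion-free solvable groups. Our purpose is to give a
simple proof of the main theorem of \cite{Schick}.

\begin{theorem}[Schick]\label{thm:main}
Let $G\in\cD$. Then $\dim_G\ker T$ is an integer for every finite matrix $T$ over
$\Q G$.
\end{theorem}

\begin{corollary}\label{cor:domain}
For $G\in\cD$ the ring $\Q G$ is a domain.
\end{corollary}

The hard part is the first closure property. Following Linnell, one passes to the
algebra of unbounded operators affiliated to the group von Neumann algebra and
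restates the conjecture as saying that the division closure of the group ring is
a skew field. For virtually abelian $A$ this skew field is obtained by Ore
localization of a crossed product. That the crossed product is a domain follows,
as in \cite{KLM}, from Moody's induction theorem in algebraic $K$-theory
\cite{Moody}. A transfinite induction then deals with general $A$. This is also
the route taken in \cite[Chapter~10]{LueckBook}, and the extensions of
Theorem~\ref{thm:main} to algebraic \cite{DLMSY} and complex \cite{Jaikin}
coefficients build on it. Cliff and Weiss \cite{CliffWeiss} gave a more direct
proof of Moody's theorem, but we know of no earlier proof of
Theorem~\ref{thm:main} which avoids that theorem.

None of this ring theory is used here. A formal argument reduces the problem to a
homomorphism $p$ from $G$ to the group of translations and coordinate
permutations of $\Z^N$. For a box $Q\subset\Z^N$, let $T_Q$ be the restriction of
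$T$ to the vectors supported over $Q$, and let $G_Q$ be the stabilizer of $Q$. We
show that for a suitable integer $c$
\begin{equation}\label{eq:idea}
  \dim_G\ker T=\sum_Q\pm\dim_{G_Q}\ker T_Q ,
\end{equation}
where $Q$ runs through the $G$-orbits of boxes whose sides have length $2c$ or
$2c+1$. The sign is the parity of the number of short sides, and only finitely
many terms are non-zero. Each $G_Q$ is the inverse image of a finite group, so
each term is an integer by hypothesis. Besides the spectral theorem and elementary
analysis, the proof quotes two results: additivity of the von Neumann dimension
and Dickson's lemma.

What is new is formula \eqref{eq:idea} and its use in place of the ring theory.
The ingredients have the following sources. The treatment of limits is L\"uck's
approximation argument \cite{Lueck94}, in the inductive form of
\cite{SchickDet}; we include it for completeness. Restriction to F{\o}lner sets
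comes from \cite{DodziukMathai,DLMSY}. Lexicographic increments together with
Dickson's lemma are a classical way to produce Hilbert polynomials, and the
version closest to ours is that of Fornasiero and Kaplan \cite{FK}. Lattices with
a permuted basis already occur in the proofs of Moody's theorem, of which
\eqref{eq:idea} is a numerical counterpart. The shape of the formula is modelled
on resolutions indexed by cells, such as those of \cite{SchneiderStuhler}. The use
of finite wreath products to absorb finite extensions is borrowed from work on the
Farrell--Jones conjecture, see \cite[Section~6]{BLRR}.

\subsection*{Organization of the paper}
Section~\ref{sec:limits} sets up the induction and treats subgroups and limits.
Section~\ref{sec:ext} contains the counting argument. Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:proof}. Section~\ref{sec:gen}, which is not needed for
it, extends the extension step to arbitrary coefficients and to groups with
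torsion, and recovers the general limit theorem of \cite{Schick}.

\section{Limits of groups}\label{sec:limits}

We write $\N=\{0,1,2,\dots\}$. A sum over $G\bs X$ means a sum over a set of
orbit representatives.

Let $X$ be a free left $G$-set with finitely many orbits, viewed as the
orthonormal basis of $l^2(X)$. A closed $G$-invariant subspace $V\subset l^2(X)$
with orthogonal projection $P_V$ has the dimension
\[
  \dim_G V=\sum_{x\in G\bs X}\ip{P_Vx,x}.
\]
The formula shows that $\dim_G$ is monotone, that it vanishes only for $V=0$, and
that $\dim_UV=[G:U]\dim_GV$ if $U\le G$ has finite index. We also use additivity
\cite[Theorem~1.12]{LueckBook}: a bounded equivariant map $f$ between two such
spaces $l^2(X)$ and $l^2(X')$ satisfies
\begin{equation}\label{eq:add}
  \dim_GV=\dim_G(V\cap\ker f)+\dim_G\overline{f(V)} .
\end{equation}

By a \emph{$KG$-operator} we mean a bounded equivariant map
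$T\colon l^2(X)\to l^2(Y)$, with $X$ as above and $Y$ any free $G$-set, which
sends each $x\in X$ to a finite $K$-linear combination of elements of $Y$. After
choosing orbit representatives and discarding the orbits of $Y$ which do not
occur, this is the same thing as a finite matrix over $KG$. (For a matrix acting
by left multiplication, let $g$ act by right multiplication with $g^{-1}$.) If
$U\le G$ and $X'\subset X$ is a union of finitely many $U$-orbits, then the
restriction of $T$ to $l^2(X')$ is a $KU$-operator.

The \emph{spectral measure} $\mu_T$ is the finite measure on $[0,\|T\|^2]$ given
by
\[
  \int f\dd\mu_T=\sum_{x\in G\bs X}\ip{f(T^*T)x,x}.
\]
Thus $\mu_T(\{0\})=\dim_G\ker T$. In matrix terms, the moment $\int t^m\dd\mu_T$
is the sum of the coefficients of $1\in G$ in the diagonal entries of $(T^*T)^m$.
We consider the following condition on a finite measure $\mu$ with compact support
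in $[0,\infty)$:
\begin{equation}\label{eq:det}
  \int_{(0,\infty)}\log t\dd\mu(t)\ge0 .
\end{equation}
It is preserved by linear combinations with non-negative coefficients.

\begin{definition}
A group $G$ is \emph{good} if, for every $\Z G$-operator $T$, the number
$\mu_T(\{0\})$ is an integer and $\mu_T$ satisfies \eqref{eq:det}.
\end{definition}

\begin{lemma}\label{lem:approx}
Let $(\mu_i)$ be a net of finite measures on $[0,R]$ which satisfy
\eqref{eq:det}. Suppose that their moments converge to those of a finite measure
$\mu$ on $[0,R]$. Then $\mu_i(\{0\})\to\mu(\{0\})$, and $\mu$ satisfies
\eqref{eq:det}.
\end{lemma}

\begin{proof}
We may assume $R\ge1$. The total masses converge, so by the Weierstrass theorem
$\int f\dd\mu_i\to\int f\dd\mu$ for every continuous $f$ on $[0,R]$. For
$0<\varepsilon<1$ put $f_\varepsilon(t)=\max(0,1-t/\varepsilon)$. Then
\[
  0\le\int f_\varepsilon\dd\mu_i-\mu_i(\{0\})\le\mu_i((0,\varepsilon])
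  \le\frac{\mu_i([0,R])\log R}{\log(1/\varepsilon)},
\]
the last step by \eqref{eq:det}. Passing to the limit in $i$ and then letting
$\varepsilon\to0$ gives the first assertion. We can now subtract the atoms at $0$
and obtain $\int_{(0,R]}f\dd\mu_i\to\int_{(0,R]}f\dd\mu$. For
$f(t)=\log\max(t,\varepsilon)$ the left sides are non-negative, hence so is the
limit. Monotone convergence as $\varepsilon\to0$ gives \eqref{eq:det} for $\mu$.
\end{proof}

\begin{proposition}\label{prop:limits}
The trivial group is good. Subgroups of good groups are good, and so are direct
and inverse limits of directed systems of good groups.
\end{proposition}

\begin{proof}
For the trivial group, $\mu_T$ counts the eigenvalues of the positive semidefinite
integer matrix $T^*T$. The product of the non-zero ones is, up to sign, a
coefficient of the characteristic polynomial, and hence at least $1$. If $U\le G$,
a matrix over $\Z U$ has the same moments, and so the same spectral measure, over
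$U$ and over $G$.

Let $G$ be the limit of good groups $G_i$ and $T$ a matrix over $\Z G$. Choose a
finitely generated free group $F$, a homomorphism $\phi\colon F\to G$ and a matrix
$\tilde T$ over $\Z F$ with $\phi(\tilde T)=T$. For an inverse limit, let
$\phi_i\colon F\to G_i$ be $\phi$ followed by the projection. For a direct limit,
lift $\phi$ to some $G_{i_0}$ and let $\phi_i$, for $i\ge i_0$, be the lift
followed by $G_{i_0}\to G_i$. In both cases each $w\in F$ satisfies
\[
  \phi_i(w)=1\iff\phi(w)=1\qquad\text{for all sufficiently large }i .
\]
Put $T_i=\phi_i(\tilde T)$. Only finitely many $w$ occur in
$(\tilde T^*\tilde T)^m$, so the $m$-th moment of $\mu_{T_i}$ is eventually equal
to that of $\mu_T$. All norms are bounded by the sum of the absolute values of the
coefficients of $\tilde T$. By Lemma~\ref{lem:approx}, $\mu_T$ satisfies
\eqref{eq:det} and $\mu_T(\{0\})$ is a limit of integers.
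\end{proof}

\section{Extensions by elementary amenable groups}\label{sec:ext}

\begin{proposition}\label{prop:ext}
Let $p\colon G\to A$ be a homomorphism, not necessarily surjective, to an
elementary amenable group. If $p^{-1}(E)$ is good for every finite $E\le A$, then
$G$ is good.
\end{proposition}

For a group $B$ write $B\wr\Sigma_N=B^N\rtimes\Sigma_N$, where the symmetric group
$\Sigma_N$ permutes the factors. We first prove two lemmas about a homomorphism
\[
  p\colon G\to\Z\wr\Sigma_N .
\]
Through $p$, the group $G$ acts on $\Z^N$ by translations and permutations of
coordinates. Put
\[
  H=\ker p,\qquad G_0=p^{-1}(\Z^N),\qquad d=[G:G_0]<\infty .
\]
Fix a $KG$-operator $T\colon l^2(X)\to l^2(Y)$ and a $G$-map
$\pi\colon X\to\Z^N$. Such a map exists because $X$ is free. For a finite set
$S\subset\Z^N$, the set $X_S=\pi^{-1}(S)$ consists of finitely many $H$-orbits,
since only $N!$ elements of $\Z\wr\Sigma_N$ carry one given point to another. Let
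$T_S$ be the restriction of $T$ to $l^2(X_S)$ and
\[
  k(S)=\dim_H\ker T_S .
\]
Since $H$ is normal and $T$ is equivariant, $k(gS)=k(S)$ for all $g\in G$.

A \emph{box of size $s\in\N^N$} is a set
$Q=[a,a+s]=\prod_j\{a_j,\dots,a_j+s_j\}$ with $a\in\Z^N$. Its stabilizer
$G_Q\le G$ is the inverse image of a finite group, $G_Q\cap G_0=H$, and $T_Q$ is a
$KG_Q$-operator. Let $\cB(s)$ be the set of boxes of size $s$ which meet $\pi(X)$.
Both $\pi(X)$ and $\cB(s)$ consist of finitely many $G_0$-orbits, and we define
\[
  h(s)=\sum_{Q\in G_0\bs\cB(s)}k(Q).
\]
For $r\in\N$ we write $\br=(r,\dots,r)\in\N^N$, and likewise for other letters.

\begin{lemma}\label{lem:count}
Suppose that $p^{-1}(E)$ satisfies the Atiyah conjecture of order $\frac1L\Z$ over
$K$ for every finite $E\le\Z\wr\Sigma_N$. Then
\[
  \lim_{r\to\infty}\frac{h(\br)}{d\,(r+1)^N}
\]
exists and lies in $\frac1L\Z$.
\end{lemma}

\begin{proof}
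\emph{Step 1: $h$ is a sum of values of a monotone function.}
Let $\prec$ be the lexicographic order on $\Z^N$. For a point $z$ of a box $Q$ put
\[
  Q_{\preceq z}=\{y\in Q\mid y\preceq z\},\quad
  Q_{\prec z}=Q_{\preceq z}\setminus\{z\},\quad
  \delta(z,Q)=k(Q_{\preceq z})-k(Q_{\prec z}).
\]
Then $k(Q)=\sum_{z\in Q}\delta(z,Q)$. The order is translation invariant, so
$\delta$ is $G_0$-invariant. The hypothesis for $E=1$ shows that $\delta$ takes
values in $\frac1L\Z$.

Project $\ker T_{Q_{\preceq z}}$ orthogonally to $l^2(X_{\{z\}})$. The kernel of
this map is $\ker T_{Q_{\prec z}}$, so by \eqref{eq:add} the closure of its image
has $H$-dimension $\delta(z,Q)$. The image can only grow when $Q$ is enlarged.
Hence $\delta(z,Q)$ is non-decreasing in $Q$ and lies between $0$ and
$|H\bs X_{\{z\}}|$. In particular it vanishes unless $z\in\pi(X)$. It follows that
\[
  \ell(u,v)=\sum_{z\in G_0\bs\pi(X)}\delta\bigl(z,[z-u,z+v]\bigr),
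  \qquad u,v\in\N^N,
\]
is non-decreasing in each of its $2N$ variables and takes only finitely many
values.

Now sum $\delta$ over the $G_0$-orbits of pairs $(z,Q)$ with $Q\in\cB(s)$ and
$z\in Q\cap\pi(X)$. As $G_0/H$ acts freely on points and on boxes, we may choose
representatives either for $Q$ or for $z$. The two ways of counting give
\begin{equation}\label{eq:h}
  h(s)=\sum_{u+v=s}\ell(u,v).
\end{equation}

\emph{Step 2: the limit is a finite alternating sum.}
Dickson's lemma \cite{Dickson} states that every subset of $\N^{2N}$ has only
finitely many minimal elements in the coordinatewise order. Choose $c\in\N$ which
bounds all coordinates of the minimal elements of the finitely many non-empty
level sets of $\ell$. Given $w\in\N^{2N}$, let $\bar w$ have the coordinates
$\min(w_j,c)$, and let $w'\le w$ be minimal in the level set of $w$. Then
$w'\le\bar w\le w$, so monotonicity gives
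\begin{equation}\label{eq:trunc}
  \ell(w)=\ell(\bar w).
\end{equation}

Among the $(r+1)^N$ terms of \eqref{eq:h} for $s=\br$, with $r\ge2c$, at least
$(r+1-2c)^N$ equal $\ell(\bc,\bc)$, and the rest are uniformly bounded. So the
limit in the lemma exists and equals $\ell(\bc,\bc)/d$.

A function $\varphi$ on $\N^2$ with
$\varphi(a,b)=\varphi(\min(a,c),\min(b,c))$ satisfies
\[
  \sum_{a+b=2c+1}\varphi(a,b)-\sum_{a+b=2c}\varphi(a,b)=\varphi(c,c).
\]
Indeed, both sums consist of $\sum_{a<c}\varphi(a,c)+\sum_{b<c}\varphi(c,b)$
together with $\varphi(c,c)$, which occurs twice in the first and once in the
second. By \eqref{eq:trunc} we can apply this to $\ell$ in each pair of variables
$(u_j,v_j)$ in turn. With \eqref{eq:h} and $|e|=\sum_je_j$, the result is
\begin{equation}\label{eq:alt}
  \ell(\bc,\bc)=\sum_{e\in\{0,1\}^N}(-1)^{N-|e|}\,h(2\bc+e).
\end{equation}

\emph{Step 3: division by $d$.}
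For $0\le j\le N$ let $\cB_j$ be the union of the sets $\cB(2\bc+e)$ with
$e\in\{0,1\}^N$ and $|e|=j$. Elements of $G$ permute the side lengths of a box, so
$\cB_j$ is invariant under all of $G$. The $G$-orbit of a box $Q$ splits into
$[G:G_0G_Q]=d/[G_Q:H]$ orbits of $G_0$. Each of these contributes
$k(Q)=[G_Q:H]\dim_{G_Q}\ker T_Q$. Therefore \eqref{eq:alt} becomes
\[
  \frac{\ell(\bc,\bc)}{d}
  =\sum_{j=0}^N(-1)^{N-j}\sum_{Q\in G\bs\cB_j}\dim_{G_Q}\ker T_Q .
\]
By hypothesis every term on the right lies in $\frac1L\Z$.
\end{proof}

\begin{lemma}\label{lem:moments}
Regard each $T_Q$ as a $KH$-operator. As $r\to\infty$, the moments of
\[
  \nu_r=\frac1{d\,(r+1)^N}\sum_{Q\in G_0\bs\cB(\br)}\mu_{T_Q}
\]
converge to those of $\mu_T$.
\end{lemma}

\begin{proof}
Put $\Delta=T^*T$. Then $\Delta_Q=T_Q^*T_Q$ is the compression of $\Delta$ to
$l^2(X_Q)$. Consider the $G_0$-orbits of pairs $(x,Q)$ with $Q\in\cB(\br)$ and
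$x\in X_Q$. The stabilizer of $Q$ in $G_0$ is $H$, and that of $x$ is trivial.
Counting in two ways, we get
\[
  \int t^m\dd\nu_r=\frac1d\sum_{x\in G_0\bs X}\ \frac1{(r+1)^N}
  \sum_{\substack{Q\in\cB(\br)\\ \pi(x)\in Q}}\ip{\Delta_Q^mx,x}.
\]
Fix $x$ and $m$. The vectors $x,\Delta x,\dots,\Delta^mx$ are supported in $X_S$
for some finite $S$. Of the $(r+1)^N$ boxes containing $\pi(x)$, all but
$O(r^{N-1})$ contain $S$, and for those $\Delta_Q^mx=\Delta^mx$. The other terms
are bounded by $\|T\|^{2m}$. So the right side tends to
$\frac1d\sum_{x\in G_0\bs X}\ip{\Delta^mx,x}=\int t^m\dd\mu_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]\strut\\
\emph{Case 1: $A=\Z\wr\Sigma_N$.}
Let $T$ be a $\Z G$-operator. The measures $\nu_r$ live on $[0,\|T\|^2]$, and they
satisfy \eqref{eq:det} because $H$ is good. By Lemmas \ref{lem:moments} and
\ref{lem:approx}, $\mu_T$ satisfies \eqref{eq:det} and
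\[
  \mu_T(\{0\})=\lim_{r\to\infty}\nu_r(\{0\})
  =\lim_{r\to\infty}\frac{h(\br)}{d\,(r+1)^N}.
\]
This is an integer by Lemma~\ref{lem:count} with $K=\Z$ and $L=1$.

\medskip\noindent
\emph{Case 2: $A$ elementary amenable.}
Call an arbitrary group $A$ \emph{admissible} if the implication in the
proposition holds for all homomorphisms $p\colon G\to A$. There are three formal
rules.
\begin{itemize}
\item[(a)] Finite groups are admissible, and so are subgroups of admissible
  groups. Both are immediate from the definition.
\item[(b)] A directed union of admissible groups $A_i$ is admissible. Indeed, if
  $p$ satisfies the hypothesis, then $G$ is the directed union of the good groups
  $p^{-1}(A_i)$, and Proposition~\ref{prop:limits} applies.
\item[(c)] Let $q\colon A\to C$ be a homomorphism. If $C$ and all $q^{-1}(E)$ with
  $E\le C$ finite are admissible, then so is $A$. Indeed, if $p$ satisfies the
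  hypothesis, its restriction $(qp)^{-1}(E)\to q^{-1}(E)$ shows that
  $(qp)^{-1}(E)$ is good. Now apply the admissibility of $C$ to $qp$.
\end{itemize}
Let $\cW$ be the class of groups $A$ such that $A\wr\Sigma_N$ is admissible for
every $N\ge1$. It contains $\Z$ by Case~1 and the finite groups by (a). It is
closed under directed unions by (b).

To see that $\cW$ is closed under extensions, let $1\to B\to A\to C\to1$ be exact
with $B,C\in\cW$. The induced map $q\colon A\wr\Sigma_N\to C\wr\Sigma_N$ has
kernel $B^N$. For a subgroup $E$ of finite order $M$, the group $q^{-1}(E)$
contains $B^N$ with index $M$. Its action on itself by left multiplication
commutes with the free right action of $B^N$, which has $M$ orbits. This gives an
embedding
\[
  q^{-1}(E)\hookrightarrow B^N\wr\Sigma_M\le B\wr\Sigma_{NM}.
\]
So $q^{-1}(E)$ is admissible by (a), and $A\wr\Sigma_N$ is admissible by (c).

Consequently every elementary amenable group $A$ lies in $\cW$. In particular
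$A=A\wr\Sigma_1$ is admissible.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:domain}]
By Propositions \ref{prop:limits} and \ref{prop:ext}, the class of good groups is
non-empty and has the three closure properties of Definition~\ref{def:D}. It
therefore contains $\cD$. A matrix over $\Q G$ has the same kernel as a non-zero
multiple with entries in $\Z G$. This proves the theorem.

If $0\ne a\in\Q G$, the kernel of $a$ on $l^2(G)$ has non-zero orthogonal
complement. Its dimension is thus an integer less than $1$. Hence the kernel is
zero, and $ab=0$ forces $b=0$.
\end{proof}

\section{Generalizations}\label{sec:gen}

Lemma~\ref{lem:count} holds for all $K$ and $L$, and its limit can be identified
without \eqref{eq:det}. This gives the following statement.

\begin{theorem}\label{thm:general}
Let $K\subset\C$ be a subring, $L$ a positive integer, and $p\colon G\to A$ a
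homomorphism to an elementary amenable group. If $p^{-1}(E)$ satisfies the Atiyah
conjecture of order $\frac1L\Z$ over $K$ for every finite $E\le A$, then so does
$G$.
\end{theorem}

\begin{proof}
Case~2 above used nothing about good groups except closure under directed unions.
The present property is closed under directed unions too, since a matrix involves
only finitely many group elements and its spectral measure does not depend on the
ambient group. So we may assume $A=\Z\wr\Sigma_N$. It remains to show that the
limit in Lemma~\ref{lem:count} is $\dim_GV$, where $V=\ker T$. We use the double
count from the proof of Lemma~\ref{lem:moments} twice.

From $\ker T_Q\subset V$ we get $k(Q)\le\sum_{x\in H\bs X_Q}\ip{P_Vx,x}$. Summing
over $G_0\bs\cB(\br)$ gives
\[
  h(\br)\le d\,(r+1)^N\dim_GV .
\]
Next, $G$ preserves the maximum metric on $\Z^N$ and has finitely many orbits on
$X$. So there is $\rho\in\N$ such that $\Delta=T^*T$ maps each $l^2(X_Q)$ into
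$V^\perp\cap l^2(X_{Q^+})$, where $Q^+$ is the $\rho$-neighbourhood of $Q$. The
kernel of $\Delta$ on $l^2(X_Q)$ is $\ker T_Q$, so \eqref{eq:add} yields
\[
  |H\bs X_Q|-k(Q)\le\sum_{x\in H\bs X_{Q^+}}\ip{P_{V^\perp}x,x}.
\]
The map $Q\mapsto Q^+$ is an equivariant injection into the boxes of side length
$r+2\rho$. Summing again, with $n=|G\bs X|$, we obtain
\[
  d\,(r+1)^Nn-h(\br)\le d\,(r+1+2\rho)^N(n-\dim_GV).
\]
The two estimates show that $h(\br)/(d\,(r+1)^N)\to\dim_GV$.
\end{proof}

For $L=1$ this contains the extension theorem of \cite[Section~3]{Schick}, without
the assumption made there that $K$ is closed under complex conjugation. For
$p=\mathrm{id}$ it is Linnell's theorem \cite{Linnell} that an elementary amenable
group satisfies the Atiyah conjecture of order $\frac1L\Z$ over $\C$ if the orders
of its finite subgroups divide $L$.

Finally, \cite{Schick} contains a limit theorem for a larger class $\cG$. In the
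form required by the erratum to \cite{SchickDet}, this is the smallest class which
contains the trivial group and is closed under subgroups, direct and inverse
limits of directed systems, and passage from a normal subgroup $H$ to $G$ when
$G/H$ is amenable. We include the proof, which is essentially the original one.

\begin{proposition}
Let $G$ be the direct or inverse limit of a directed system of groups
$G_i\in\cG$. If all $G_i$ satisfy the Atiyah conjecture of order $\frac1L\Z$ over
$\Q$, then so does $G$.
\end{proposition}

\begin{proof}
Say that a group has the \emph{determinant property} if \eqref{eq:det} holds for
the spectral measures of all matrices over its integral group ring. The proof of
Proposition~\ref{prop:limits} shows that the trivial group has this property and
that it passes to subgroups and limits. It also shows that, if all $G_i$ have the
property, each kernel dimension over $\Z G$ is a limit of kernel dimensions over
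the $\Z G_i$. It therefore suffices to pass the property from a normal subgroup
$H$ to a group $\Gamma$ with $\Gamma/H$ amenable.

Given a $\Z\Gamma$-operator $T$ on $l^2(X)$, choose an equivariant map
$\pi\colon X\to\Gamma/H$ and define $T_S$ for finite $S\subset\Gamma/H$ as before.
Each fibre of $\pi$ contains exactly one $H$-orbit from each $\Gamma$-orbit. For
fixed $m$ there is a finite set $\Phi\subset\Gamma/H$ such that, for all $x\in X$,
the vectors $(T^*T)^jx$ with $j\le m$ are supported over $\pi(x)\Phi$. Along a
right F{\o}lner net $(S_\alpha)$, the proportion of $a\in S_\alpha$ with
$a\Phi\subset S_\alpha$ tends to $1$. As in Lemma~\ref{lem:moments}, the moments
of $\mu_{T_{S_\alpha}}/|S_\alpha|$ converge to those of $\mu_T$, and
Lemma~\ref{lem:approx} gives \eqref{eq:det} for $\mu_T$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Atiyah} M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von
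Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem{BLRR} A.~Bartels, W.~L\"uck, H.~Reich and H.~R\"uping, \emph{K- and
L-theory of group rings over $GL_n(\Z)$}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{119} (2014), 97--125.

\bibitem{CliffWeiss} G.~Cliff and A.~Weiss, \emph{Moody's induction theorem},
Illinois J. Math. \textbf{32} (1988), 489--500.

\bibitem{Dickson} L.~E. Dickson, \emph{Finiteness of the odd perfect and primitive
abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35}
(1913), 413--422.

\bibitem{DLMSY} J.~Dodziuk, P.~Linnell, V.~Mathai, T.~Schick and S.~Yates,
\emph{Approximating $L^2$-invariants and the Atiyah conjecture}, Comm. Pure Appl.
Math. \textbf{56} (2003), 839--873.

\bibitem{DodziukMathai} J.~Dodziuk and V.~Mathai, \emph{Approximating $L^2$
invariants of amenable covering spaces: a combinatorial approach}, J. Funct. Anal.
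\textbf{154} (1998), 359--378.

\bibitem{FK} A.~Fornasiero and E.~Kaplan, \emph{Hilbert polynomials for finitary
matroids}, arXiv:2208.01560.

\bibitem{Jaikin} A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the
L\"uck approximation conjectures}, Geom. Funct. Anal. \textbf{29} (2019),
464--538.

\bibitem{KLM} P.~H. Kropholler, P.~A. Linnell and J.~A. Moody, \emph{Applications
of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc.
\textbf{104} (1988), 675--684.

\bibitem{Linnell} P.~A. Linnell, \emph{Division rings and group von Neumann
algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem{Lueck94} W.~L\"uck, \emph{Approximating $L^2$-invariants by their
finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{LueckBook} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to
geometry and $K$-theory}, Springer, Berlin, 2002.

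\bibitem{Moody} J.~A. Moody, \emph{Brauer induction for $G_0$ of certain infinite
groups}, J. Algebra \textbf{122} (1989), 1--14.

\bibitem{Schick} T.~Schick, \emph{Integrality of $L^2$-Betti numbers}, Math. Ann.
\textbf{317} (2000), 727--750; erratum, ibid. \textbf{322} (2002), 421--422. We
refer to the corrected arXiv version of 2011.

\bibitem{SchickDet} T.~Schick, \emph{$L^2$-determinant class and approximation of
$L^2$-Betti numbers}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3247--3265;
erratum appended to the arXiv version of \cite{Schick}.

\bibitem{SchneiderStuhler} P.~Schneider and U.~Stuhler, \emph{Representation
theory and sheaves on the Bruhat--Tits building}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{85} (1997), 97--191.

\end{thebibliography}
\end{document}
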